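\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\red}{/\!\!/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\En}{\widehat E(n)}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Nonabelian and abelian symplectic quotients\\ over the integers}
\author{Claude}
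\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns a theorem of Martin~\cite[theorem~A]{Mar}, which
computes the rational cohomology ring of a symplectic quotient $X\red G$
from that of the quotient $X\red T$ by a maximal torus. We determine what
becomes of that theorem over the integers, including at the primes which
divide the order of the Weyl group $W$.

There are three main results. The first is an integral formula, which holds
precisely when a certain obstruction vanishes. The second is the same formula
in $K$-theory and complex cobordism, with no assumption of regularity. The
third shows that in the presence of the obstruction no formula of this kind
can exist.

We need some notation to state them. The group $G$ is compact and connected,
and the moment map $\mu_T$ is assumed proper throughout. Put
$Z_G=\mu_G^{-1}(0)$ and $Z_T=\mu_T^{-1}(0)$. For an equivariant cohomology
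theory $h$ there are restriction maps
\[
h_G(Z_G)\xrightarrow{\ \pi^*\ }h_T(Z_G)\xleftarrow{\ i^*\ }h_T(Z_T),
\]
and, following Martin, we call $\tilde a\in h_T(Z_T)$ a \textbf{lift} of
$a\in h_G(Z_G)$ if $i^*\tilde a=\pi^*a$. Each character $\alpha$ of $T$ has
an Euler class $e(\alpha)$, and we set
\[
d:=\prod_{\alpha\in\Delta^+}e(\alpha),
\]
the product over the positive roots. Martin's theorem says that when $0$ is a
regular value, $H^*(X\red G;\Q)\cong H^*(X\red T;\Q)^W/\ann(d^2)$.

Suppose $0$ is a regular value of $\mu_T$, and let $m$ be the least common
multiple of the orders of the stabilizers of $T$ on $Z_T$. Thus $m=1$ for free
actions, which are the main case in~\cite{Mar}. The homotopy quotient of $Z_G$
by $T$ fibres over its homotopy quotient by $G$, with fibre $G/T$. The
\textbf{obstruction} is the transgression of this bundle,
\[
\beta:H^2(G/T;\Z)\to H^3\big(X\red G;\Z[1/m]\big).
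\]
It kills the classes which come from characters of $T$. Hence it is torsion,
and it vanishes whenever $\pi_1(G)$ is torsion-free, for instance when $G$ is
a product of unitary groups.

\begin{theoremA}[Integral cohomology rings]
Suppose $0$ is a regular value of $\mu_T$. If $\beta=0$, then for every
commutative ring $R$ in which $m$ is invertible there is a ring isomorphism
\[
H^*(X\red G;R)\cong\frac{H^*(X\red T;R)^W}{\ann(d)},
\]
which sends each class to a lift of it. The same is true in every
complex-oriented cohomology theory in which $m$ is invertible. Conversely, if
there is such an isomorphism for $R=\Z[1/m]$, then $\beta=0$.
\end{theoremA}

Here $\ann(d)$ is the ideal of invariant classes whose product with $d$ is
zero. For free actions we may take $R=\Z$ or $R=\mathbb F_p$ for any prime
$p$, and nothing is assumed about torsion in the cohomology of either
quotient. The theorem becomes false if $d$ is replaced by $d^2$.

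\begin{theoremB}[Arbitrary levels]
Whether or not $0$ is a regular value of $\mu_G$ or of $\mu_T$, taking lifts
gives ring isomorphisms
\[
K_G^*(Z_G)\cong\frac{K_T^*(Z_T)^W}{\ann(d)},\qquad
MU_G^*(Z_G)\cong\frac{MU_T^*(Z_T)^W}{\ann(d)}.
\]
The first holds for every $G$. The second, in which $MU_G^*$ is the complex
cobordism of the homotopy quotient, holds whenever
$H^*(BT;\Z)\to H^*(G/T;\Z)$ is onto, for instance for products of the groups
$U(n)$, $SU(n)$ and $Sp(n)$.
\end{theoremB}

One might hope that a different formula takes over when $\beta\neq0$. This
fails even for free actions.

\begin{theoremC}[No formula in general]
Let $G=PU(n)$, with $n\ge2$. There are compact Hamiltonian $G$-manifolds $X$
and $X'$, with $G$ and $T$ acting freely on their respective zero levels,
such that
\begin{enumerate}
\item there is a $W$-equivariant isomorphism of graded rings
$H^*(X\red T;\Z)\cong H^*(X'\red T;\Z)$ which preserves integration and the
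Euler classes of all characters of $T$;
\item the graded rings $H^*(X\red G;\Z)$ and $H^*(X'\red G;\Z)$ are not
isomorphic.
\end{enumerate}
\end{theoremC}

The rational proof uses averaging over $W$, the nondegeneracy of the
intersection pairing, and the equality $h_G(Z_G)=h_T(Z_G)^W$. None of these is
available over the integers. What we prove instead is that $d$ annihilates
exactly those classes on $Z_T$, invariant or not, which vanish on $Z_G$. It
follows that a class which is $W$-invariant on the larger space $Z_T$ has
vanishing divided differences on $Z_G$, and this stronger property is enough
to make it descend.

The paper is arranged as follows. Section~\ref{sec:top} identifies the
annihilator of $d$, and section~\ref{sec:div} treats divided differences.
These are combined in section~\ref{sec:coh} to prove theorems~A and~B.
Section~\ref{sec:betti} deduces a formula for the mod~$p$ Betti numbers of
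$X\red G$, and section~\ref{sec:obs} proves theorem~C. The examples of
section~\ref{sec:ex} show why the remaining hypotheses of theorem~A are needed.

\subsection*{Relation to other results}

Over the rationals, results related to Martin's were proved by Ellingsrud and
Str{\o}mme~\cite{ES} for Chow rings of quotients of vector spaces, and by
Brion~\cite{Bri} for the equivariant cohomology of semistable points. Jeffrey,
Mare and Woolf~\cite{JMW} showed that rationally $d^2$ may be replaced by $d$.

The closest earlier work is that of Harada and Landweber~\cite{HL2}. They give
the $K$-theory formula of theorem~B when $X$ is compact, $\pi_1(G)$ is
torsion-free, and $0$ is a regular value of both moment maps. The idea of
replacing integration by a study of the pushforward $i_*$ is theirs.

We depend on the versions of the Atiyah--Bott lemma proved by Harada and
Landweber~\cite{HL1} in $K$-theory and by Pomerleano and Teleman~\cite{PT} in
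cobordism, and on the integral Kirwan surjectivity of~\cite{PT}. The use of
divided differences to recognize $G$-equivariant classes is due to Holm and
Sjamaar~\cite{HS} in cohomology, and to Harada, Landweber and
Sjamaar~\cite{HLS} in $K$-theory. Extending the class of the diagonal in order
to split a restriction map is a familiar device; for the rational Kirwan map
see Mundet i Riera~\cite{Mun}.

\subsection*{Notation}

An invariant inner product identifies $\fg$ with $\fg^*$. We write
$\fg=\ft\oplus\fv$, with $\fv\cong\bigoplus_{\alpha\in\Delta^+}\C_{(\alpha)}$,
so that $d$ is the Euler class of $\fv$. The flag manifold $G/T$ has the
complex structure with tangent space $\fv$ at $eT$. An element of $\ft$ is
\textbf{regular} if no root vanishes on it. Note that $\mu_G$ is proper, since
$|\mu_T|\le|\mu_G|$.

The letter $E$ denotes a homotopy commutative ring spectrum with a ring map
$MU\to E$. Its \textbf{Borel theory} is $h_H(P)=E^*(P_{hH})$, where
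$P_{hH}=EH\times_HP$. If the stabilizers are finite, with orders invertible in
$E$, this is $E^*(P/H)$. A homogeneous class in a Borel theory is a unit if it
restricts to a unit at each point of $P_{hH}$. The completed Morava $E$-theory
of height $n$ at a prime $p$ is written $\En$.

The theory $h$ is always either a Borel theory or equivariant $K$-theory. It
has induction isomorphisms $h_G(G\times_HP)\cong h_H(P)$, Thom isomorphisms
for complex equivariant bundles, and pushforwards for equivariant maps of
closed stably complex manifolds. `Stably' allows the addition of a complex
representation and a trivial real bundle. For a compact $G$-space $P$ we write
$\pi^*$ and $\pi_*$ for pullback and pushforward between $h_G(P)$ and
$h_T(P)=h_G(P\times G/T)$.

\section{The main topological result}\label{sec:top}

Theorems~A and~B both rest on the following statement.

\begin{proposition}\label{pr:top}
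Suppose that either
\begin{enumerate}
\item[(i)] $0$ is a regular value of $\mu_T$, and $h$ is the Borel theory of a
spectrum $E$ in which $m$ is invertible; or
\item[(ii)] $h$ is equivariant $K$-theory or the Borel theory of $MU$.
\end{enumerate}
Then a class $a\in h_T(Z_T)$ satisfies $d\cdot a=0$ if and only if $i^*a=0$.
\end{proposition}

\subsection{Some facts from equivariant Morse theory}

\begin{lemma}[{\cite[section 2]{HL1}, \cite[lemma 3.1]{PT}}]\label{le:ab}
Let $h$ be equivariant $K$-theory, or the Borel theory of $MU$ or $\En$. Let
$H$ be a compact connected Lie group and $V$ a complex $H$-vector bundle over
a finite $H$-complex $P$. If a central circle in $H$ fixes precisely the zero
section of $V$, then the Euler class of $V$ is not a zero divisor in $h_H(P)$.
\end{lemma}

In~\cite{HL1} the base is a compact manifold. The proof there, which restricts
to a maximal torus and examines the extreme coefficient of a Laurent
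polynomial, applies to any compact base. The next lemma is also essentially
in~\cite{HL1,PT}; we include the argument because we need it for sublevel sets.

\begin{lemma}\label{le:morse}
Let $\lambda\in\ft$ have stabilizer $H\subset G$. Let $c>0$ be a regular value
of $|\mu_G-\lambda|^2$, and put $X_c=\{|\mu_G-\lambda|^2\le c\}$. For $h$ as
in lemma~\ref{le:ab},
\begin{enumerate}
\item[(a)] the restriction $h_H(X_c)\to h_H(\mu_G^{-1}(\lambda))$ is onto;
\item[(b)] a class in $h_H(X_c)$ is zero if it vanishes on the critical set of
$|\mu_G-\lambda|^2$ in $X_c$.
\end{enumerate}
Part (a) also holds for the Borel theory of any $E$, provided the stabilizers
of $H$ on $\mu_G^{-1}(\lambda)$ are finite, with orders invertible in $E$.
\end{lemma}

\begin{proof}
The product of $X$ with the coadjoint orbit of $-\lambda$ is $G\times_HX$, and
the norm square of its moment map is induced by $|\mu_G-\lambda|^2$. So we may
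assume $\lambda=0$ and $H=G$.

By Kirwan~\cite{Kir} and Lerman~\cite{Ler}, the negative gradient flow divides
the interior of $X_c$ into finitely many invariant submanifolds $S_\xi$. They
can be ordered so that initial unions are open, beginning with $S_0$. Each
$S_\xi$ retracts equivariantly onto a piece $G\times_{G_\xi}C_\xi$ of the
critical set, where $C_\xi=X^\xi\cap\mu_G^{-1}(\xi)$. The set $C_\xi$ is itself
an equivariant deformation retract of a compact manifold with boundary in the
fixed set $X^\xi$. The normal bundle of $S_\xi$ is complex, and over $C_\xi$
the vector $\xi$ acts on it with nonzero weights.

Apply lemma~\ref{le:ab} to a generic circle in the closure of
$\exp(\mathbb R\xi)$. It shows that the Gysin map from $S_\xi$, followed by
restriction back to $S_\xi$, is injective. The long exact sequence for
attaching $S_\xi$ is therefore short exact, and (a) and (b) follow by
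induction over the strata. The same argument applies after multiplying every
space by a finite complex with trivial action.

For the last assertion let $B=Z_G/G$, and choose a Spanier--Whitehead duality
map $B_+\wedge P\to S^l$. It defines a class in the reduced cobordism of
$(Z_G)_{hG+}\wedge P$, which by the above extends to $(X_c)_{hG+}\wedge P$.
Dually, we have a stable map $(X_c)_{hG+}\to MU\wedge B_+$ which extends the
projection $(Z_G)_{hG}\to B$. Given a class $b\in E^*(B)$, composing this map
with $1\wedge b$ and with $MU\wedge E\to E$ gives an extension of $b$.
\end{proof}

\subsection{Generic levels}

\begin{lemma}\label{le:generic}
Let $\nu\in\ft$ be regular, and suppose $T$ acts on $Z=\mu_T^{-1}(\nu)$ with
finite stabilizers, whose orders divide $k$. Let $h$ be equivariant
$K$-theory, the Borel theory of $MU$, or a Borel theory in which $k$ is
invertible. If $a\in h_T(Z)$ and $d\cdot a=0$, then $a$ vanishes on
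$Z'=\mu_G^{-1}(\nu)$.
\end{lemma}

\begin{proof}
The $G$-stabilizer of a point of $Z'$ lies in $G_\nu=T$, so it is finite, and
$\nu$ is a regular value of both moment maps. Hence $Z'$ is the transverse
zero set of the $\fv$-component of $\mu_G$ on $Z$, as
in~\cite[section 1]{Mar}. Both manifolds are closed and stably complex, and
the inclusion $j:Z'\to Z$ satisfies $j_*j^*a=d\cdot a$. It is enough to prove
that $j_*$ is injective. In the first three steps we take $h$ to be
$K$-theory, a Borel theory with $k$ invertible, or the Borel theory of $\en$\ignorespaces
$\En$. The last step deals with $MU$.

\medskip\noindent\textit{1. The diagonal.}
Let $T\times T$ act on $D=T\times Z'$ by
$(t_1,t_2)(t,z)=(t_1tt_2^{-1},t_2z)$, and define the equivariant map
\[
\delta:D\to Z'\times Z',\qquad\delta(t,z)=(tz,z).
\]
The space $D$ is induced from the action of the diagonal subgroup on
$\{1\}\times Z'$. Thus $h_{T\times T}(D)\cong h_T(Z')$, and
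\begin{equation}\label{eq:diag}
\delta^*\pr_1^*b=\delta^*\pr_2^*b\qquad\text{for all }b\in h_T(Z').
\end{equation}
Apply lemma~\ref{le:morse}(a) to the action of $G\times G$ on $X\times X$, at
the level $(\nu,\nu)$ and with $c$ large. We obtain a class
$\theta\in h_{T\times T}(Z\times Z')$ whose restriction to $Z'\times Z'$ is
$\delta_*1$.

\medskip\noindent\textit{2. Removing the stabilizers.}
Write $T=(S^1)^r$. Let $\Gamma=(\Z/k)^r$ be its $k$-torsion subgroup, and let
$\bar T=T/\Gamma$. We regard $\Gamma$ as a subgroup of the first factor of
$T\times T$, so that $q:D\to D/\Gamma$ is a finite covering. On pairs of
compact spaces with trivial $\Gamma$-action there is a natural map
\[
I:h_{T\times T}\to h_{\bar T\times T},
\]
linear over $h_{\bar T\times T}$, such that $I(q_*1)$ is a unit. We define it
case by case.

In $K$-theory, $I$ takes the $\Gamma$-invariant part of a bundle. The class
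$q_*1$ is the bundle of functions on the fibres of $q$, so $I(q_*1)=1$.

In a Borel theory, the two homotopy quotients are related by a fibration with
fibre $B\Gamma$. If $k$ is invertible then pullback along this fibration is an
isomorphism, and we let $I$ be its inverse. The class $I(q_*1)$ restricts to
$|\Gamma|$ at each point.

For $\En$, the $k$-series $[k](x)$ is congruent to a unit times $x^\kappa$
modulo the maximal homogeneous ideal of the coefficient ring, where
$\kappa=p^{nv_p(k)}$. The ring
$\En^*(B\Gamma)=\En^*[[x_1,\dots,x_r]]/([k](x_i))$ is free on the monomials
with all exponents less than $\kappa$ \cite[section 5]{HKR}. These monomials
come from $BT$, so by Leray--Hirsch they form a basis of $h_{T\times T}$ over
$h_{\bar T\times T}$. Let $I$ be the coefficient of $\prod x_i^{\kappa-1}$. By
Quillen's formula~\cite[section 4]{Qui}, the restriction of $q_*1$ to a fibre
$B\Gamma$ is $\prod[k](x_i)/x_i$. Modulo the maximal ideal this is a unit
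multiple of $\prod x_i^{\kappa-1}$, so $I(q_*1)$ is a unit at each point.

Being natural and linear, $I$ commutes with the pushforward along an embedding
of $(\bar T\times T)$-manifolds with complex normal bundle.

\medskip\noindent\textit{3. A left inverse.}
Each character $t\mapsto t_i^k$ is trivial on all the stabilizers in $Z$. By
the slice theorem and compactness, there are finitely many smooth functions
$Z\to\C$ which transform by this character and have no common zero.
Normalizing them gives an equivariant map
\[
f:Z\to\Omega:=(S^{2l-1})^r,
\]
where $\bar T$ acts freely on $\Omega$ with quotient $\Pi=(\cp^{l-1})^r$. Let
$J$ be the composite
\[
h_{T\times T}(\Omega\times Z')\xrightarrow{\ I\ }
h_{\bar T\times T}(\Omega\times Z')=h_T(\Pi\times Z')
\xrightarrow{\pr_{2*}}h_T(Z'),
\]
which is linear over $h_T(Z')$. Define $\rho:h_T(Z)\to h_T(Z')$ by
\[
\rho(a)=J\big((f\times1)_*(\theta\cdot\pr_1^*a)\big),
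\]
and put $g=(fj\times1)\circ\delta:D\to\Omega\times Z'$. For homogeneous
$b\in h_T(Z')$, the projection formula and~\eqref{eq:diag} give, up to sign,
\[
\rho(j_*b)=J\big((fj\times1)_*(\delta_*1\cdot\pr_1^*b)\big)
=J\big(g_*\delta^*\pr_2^*b\big)=J(g_*1)\cdot b.
\]

We claim that $J(g_*1)$ is a unit. The map $g(t,z)=(tf(z),z)$ is the covering
$q$ followed by an embedding of $D/\Gamma=\bar T\times Z'$. After dividing by
$\bar T$, this embedding becomes the section $z\mapsto([f(z)],z)$ of
$\pr_2:\Pi\times Z'\to Z'$. If $g$ is oriented by means of this factorization,
then $J(g_*1)=I(q_*1)$, which is a unit by step~2. Any other orientation
changes the Thom class by a unit of $h_{T\times T}(D)\cong h_T(Z')$, and so
multiplies $J(g_*1)$ by a unit. This proves the claim, and $j_*$ is injective.

\medskip\noindent\textit{4. Complex cobordism.}
Up to the Thom isomorphism, $j_*$ is induced by the collapse of $Z_{hT}$ onto
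a Thom space over $Z'_{hT}$. A nonzero class in $MU^*(Z'_{hT})$ is nonzero on
some finite subcomplex \cite[section 2.3]{PT}, so the same holds on the Thom
space. There it survives localization at some prime $p$, and hence has a
nonzero component in one of the $BP$ summands of $MU_{(p)}$. A nonzero $BP$
class on a finite complex has nonzero image in $\En$ for large $n$
\cite[proof of lemma 3.1]{PT}. Thus every nonzero cobordism class on the Thom
space is detected by a map of spectra from $MU$ to a suspension of some $\En$.
Such maps commute with the collapse, so the result for $MU$ follows from that
for the theories $\En$.
\end{proof}

\subsection{Proof of proposition~\ref{pr:top}}

For small $\epsilon>0$ the sets $U=\{|\mu_T|\le\epsilon\}$ and
$U'=\{|\mu_G|\le\epsilon\}\subset U$ retract equivariantly onto $Z_T$ and
$Z_G$ respectively~\cite{Ler}. We regard $a$ as a class on $U$.

If $i^*a=0$ then $a$ vanishes on $U'$. The class $d$ vanishes on
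$Z_T\cap\{|\mu_G|\ge\epsilon/2\}$, where $\mu_G$ is a nowhere zero equivariant
map to $\fv$. Hence $d\cdot a=0$ on $Z_T$.

Conversely, suppose $d\cdot a=0$. This equation then holds on all of $U$.

\medskip\noindent\textit{Case (i).}
Every element of $G$ which fixes a point of $Z_G$ is conjugate to an element
of $T$ which does so. The stabilizers of $G$ on $Z_G$ are therefore finite,
with orders invertible in $E$, and $0$ is a regular value of $\mu_G$. Take a
small regular $\lambda\in\ft$. By the slice theorem the stabilizers on
$\mu_T^{-1}(\lambda)$ have orders dividing $m$, so lemma~\ref{le:generic}
shows that $a$ vanishes on $\mu_G^{-1}(\lambda)$. This submanifold is
$T$-equivariantly isotopic to $Z_G$ inside $U$, and so $i^*a=0$.

\medskip\noindent\textit{Case (ii).}
Now a single nearby level no longer suffices, and we use the whole critical
set of $|\mu_G-\lambda|^2$ near $Z_G$.

For $y\in U$ let $\ft_y$ be the Lie algebra of its stabilizer in $T$, and let
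$A_y=\mu_T(y)+\ft_y^\perp\subset\ft$. Only finitely many affine subspaces
$A_y$ occur. Indeed, there are finitely many stabilizers on the compact set
$U$, finitely many components of their fixed sets meet $U$, and the
$\ft_y$-component of $\mu_T$ is constant on the component through $y$. Choose
a regular $\lambda\in\ft$ with $|\lambda|<\epsilon/3$ such that
\begin{equation}\label{eq:generic}
\text{if $A_y\subsetneq A_x$, then the orthogonal projection of $\lambda$ to
$A_x$ is not in $A_y$.}
\end{equation}
This excludes only finitely many proper affine subspaces. Choose a regular
value $c$ of $|\mu_G-\lambda|^2$ between $|\lambda|^2$ and $(2\epsilon/3)^2$,
so that $Z_G\subset X_c\subset U$. By lemma~\ref{le:morse}(b), it is enough to
show that $a$ vanishes on the critical set in $X_c$.

Let $x\in X_c$ be a critical point, and put $\nu=\mu_G(x)$. Then $\nu-\lambda$
fixes $x$, so it commutes with $\nu$. As $\lambda$ is regular, $\nu$ lies in
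$\ft$, and $\nu-\lambda$ lies in $\fs:=\ft_x$. In particular $\nu$ is the
projection of $\lambda$ to $A_x$. Let $S=\exp\fs$, let $L\subset G$ be its
centralizer, and let $F$ be the component of $X^S$ containing $x$. Then $L$ is
connected, $\mu_G$ maps $F$ into the Lie algebra of $L$, and $F$ is a
Hamiltonian $L/S$-manifold with proper moment map for $T/S$. Put
\[
Z=F\cap\mu_T^{-1}(\nu),\qquad Z'=F\cap\mu_G^{-1}(\nu).
\]

These are levels of the kind considered in lemma~\ref{le:generic}, for the
group $L/S$. First, a root $\alpha$ of $L$ vanishes on $\fs$, so
$\alpha(\nu)=\alpha(\lambda)\ne0$. Second, for $y\in Z$ we have
$\nu\in A_y\subset A_x$, so $\ft_y=\fs$ by~\eqref{eq:generic}. Thus $T/S$ has
finite stabilizers on $Z$.

Write $d=d'd_L$, where $d_L$ is the product over the positive roots of $L$.
Each root occurring in $d'$ is nontrivial on some circle in $S$, and $S$ acts
trivially on $Z$. By lemma~\ref{le:ab}, $d'$ is not a zero divisor in
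$h_T(Z)$, and so $d_L\cdot a=0$ on $Z$. A splitting $T\cong S\times T/S$
identifies $h_T(Z)$ with a ring of Laurent polynomials (for $K$-theory) or
power series (for $MU$) over $h_{T/S}(Z)$, and $d_L$ belongs to $h_{T/S}(Z)$.
Applying lemma~\ref{le:generic} to each coefficient of $a$, we find that $a$
vanishes on $Z'$.

Every point of $Z'$ is critical, and gives rise to the same $S$, $F$ and $\nu$
as $x$ does. The critical set in $X_c$ is therefore a finite disjoint union of
such closed sets $Z'$. Hence $a$ vanishes on it, which completes the
proof.\qed

\section{Divided differences}\label{sec:div}

We need a criterion for a $T$-equivariant class to come from $G$. The
following is a version of the results of~\cite{HS,HLS}, with a proof which
works in all our theories at once.

Let $P$ be a compact $G$-space. The two projections
$P\times G/T\times G/T\to P\times G/T$ induce maps
\[
u,v:h_T(P)\to h_T(P\times G/T).
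\]
Here $u$ is pullback from $P$, while $v$ is the isomorphism
$h_T(P)\cong h_G(P\times G/T)$ followed by restriction to $T$. The class
$v(a)$ restricts to $w(a)$ at the fixed point $wT$, and its pushforward to $P$
is $\pi^*\pi_*a$.

Let $\alpha$ be a simple root, with reflection $s_\alpha$, and let
$L_\alpha\supset T$ be the connected subgroup with roots $\pm\alpha$. As a
$T$-space, $L_\alpha/T$ is the one-point compactification of $\C_{(\alpha)}$,
with $eT$ at $0$ and $s_\alpha T$ at infinity. On $P\times L_\alpha/T$ the
class $v(a)-u(s_\alpha a)$ vanishes at infinity, so it is the product of the
Thom class with a unique class $\partial_\alpha a\in h_T(P)$. The operator
$\partial_\alpha$ is natural in $P$, and restricting to $0$ gives
\begin{equation}\label{eq:dd}
e(\alpha)\cdot\partial_\alpha a=a-s_\alpha a.
\end{equation}

\begin{lemma}\label{le:descent}
Suppose there is a class $b_0\in h_T(P)$ with $\pi_*b_0=1$. Then
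$\pi^*:h_G(P)\to h_T(P)$ is injective, and its image contains every class $a$
such that $\partial_\alpha a=0$ for all simple roots $\alpha$.
\end{lemma}

\begin{proof}
Injectivity follows from $\pi_*(b_0\cdot\pi^*b)=b$. Suppose every
$\partial_\alpha a$ is zero. By~\eqref{eq:dd}, the class $z=v(a)-u(a)$
vanishes on each $P\times L_\alpha/T$. We show that $z=0$.

Given a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_l}$, form the
Bott--Samelson manifold
$\Sigma_w=L_{\alpha_1}\times_T\dots\times_TL_{\alpha_l}/T$. For
$0\le k\le l$ define $\phi_k:\Sigma_w\to G/T$ by
$[g_1,\dots,g_l]\mapsto g_1\cdots g_kT$. The pair $(\phi_{k-1},\phi_k)$ takes
values in $G\times_T(L_{\alpha_k}/T)\subset G/T\times G/T$. Over this subspace
the two pullbacks of $a\in h_G(P\times G/T)$ agree, since by induction of
groups their difference is the restriction of $z$ to $P\times L_{\alpha_k}/T$.
Thus $\phi_k^*v(a)$ is independent of $k$. Comparing $k=0$ with $k=l$ gives
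$\phi_l^*z=0$.

Now attach the Schubert cells one at a time, in order of dimension. Suppose
$z$ vanishes on $P\times Y$, and let $Y'$ be the union of $Y$ with the next
cell, that of $w$. This cell is a complex representation of $T$, so on
$P\times Y'$ the class $z$ is its Thom class times some $z_w\in h_T(P)$. The
map $\phi_l$ takes $\Sigma_w$ into $Y'$ and is an isomorphism over the cell.
Hence $\phi_l^*z$ is the pushforward of $z_w$ from a fixed point of
$\Sigma_w$. Pushing forward further to $P$ gives $z_w=0$, so $z$ vanishes on
$P\times Y'$.

We conclude that $v(a)=u(a)$. Writing $\pr$ for the projection to $P$, we get
\[
\pi^*\pi_*(b_0a)=\pr_*\big(v(b_0)\,u(a)\big)=\pi^*\pi_*(b_0)\cdot a=a.
\qedhere
\]
\end{proof}

\section{The cohomology rings}\label{sec:coh}

\subsection{The proof of theorem B}

\begin{proposition}\label{pr:ring}
Let $h$ be as in proposition~\ref{pr:top}, and suppose there is a class
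$b_0\in h_T(Z_G)$ with $\pi_*b_0=1$. Then every class in $h_T(Z_T)^W$ is a
lift of a unique class in $h_G(Z_G)$. The resulting ring homomorphism
$\varphi:h_T(Z_T)^W\to h_G(Z_G)$ is onto, and its kernel is $\ann(d)$.
\end{proposition}

\begin{proof}
Let $Q=G\cdot Z_T$, a compact $G$-space. By lemma~\ref{le:morse}(a), applied
to $T$ and to $G$ with $\lambda=0$ and $c$ large, the restrictions
$h_T(Q)\to h_T(Z_T)$ and $h_G(Q)\to h_G(Z_G)$ are onto.

Let $a\in h_T(Z_T)^W$, and extend it to a class $\hat a\in h_T(Q)$, which need
not be invariant. For a simple root $\alpha$, equation~\eqref{eq:dd} gives
\[
d\cdot\partial_\alpha\hat a
=\prod_{\gamma\in\Delta^+\setminus\{\alpha\}}e(\gamma)\cdot
(\hat a-s_\alpha\hat a).
\]
The right side vanishes on $Z_T$. By proposition~\ref{pr:top},
$\partial_\alpha\hat a$ vanishes on $Z_G$; that is,
$\partial_\alpha(i^*a)=0$. Lemma~\ref{le:descent} now gives a unique class
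$\varphi(a)$ with $\pi^*\varphi(a)=i^*a$.

The map $\varphi$ is a ring homomorphism because $\pi^*$ is injective. Its
kernel is $\ann(d)$ by proposition~\ref{pr:top}. Finally, any class in
$h_G(Z_G)$ extends to $h_G(Q)$, and the restriction of this extension to
$h_T(Z_T)$ is an invariant lift.
\end{proof}

In a Borel theory the class $b_0$ can be found as follows. Let
$2N=\dim G/T$. Suppose there are line bundles on $(Z_G)_{hT}$, and a
homogeneous polynomial of degree $N$ in their first Chern classes which has
integral $1$ on each fibre $G/T$. Suppose also that the denominators of its
coefficients are invertible in $E$. Form the same polynomial in the Euler
classes in $E$-theory. On a $2N$-manifold a product of $N$ Euler classes is
represented by a finite set of signed points, so this class too has integral
$1$ on each fibre. Its pushforward is then a unit, and dividing by this unit
gives $b_0$.

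\begin{proof}[Proof of theorem B]
In $K$-theory $\pi_*1=1$ for every $G$ \cite[proposition 4.9]{Ati}. For $MU$,
the hypothesis provides an integral polynomial of the kind just described, in
the line bundles given by characters of $T$. In both cases
proposition~\ref{pr:ring} applies.
\end{proof}

\subsection{Stabilizers and torsion primes}

Theorem~A contains no hypothesis on the torsion primes of the simple factors
of $G$. The reason is that compactness forces these primes to divide $m$. Let
$C$ be the identity component of the centre of $G$, with Lie algebra $\fz$.

\begin{lemma}\label{le:stab}
Suppose $0$ is a regular value of $\mu_T$, and $Z_T$ is not empty. Let
$t\in T$, and suppose the roots which are trivial on $t$ span
$\ft\cap\fz^\perp$. Then some element of $tC$ fixes a point of $Z_T$.
\end{lemma}

\begin{proof}
We use the following consequence of Kostant's convexity theorem~\cite{Kos}. If
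$H$ is compact and connected with maximal torus $T$, then every vector in its
Lie algebra which is orthogonal to the centre is $H$-conjugate to a vector
orthogonal to $\ft$. Indeed the projection of the orbit to $\ft$ is the convex
hull of a Weyl orbit, and so contains its barycentre $0$.

Taking $H=G$ shows that the compact set $Q=G\cdot Z_T$ is the zero level of
the moment map for $C$. It is a regular level, since $C$ is central and has
finite stabilizers on $Z_T$. Choose $\xi\in\ft$ generating a dense subgroup of
$T/C$, and let $x$ maximize $\langle\mu_T,\xi\rangle$ on $Q$. By Lagrange
multipliers, $\xi+\zeta$ fixes $x$ for some $\zeta\in\fz$. The stabilizer of
$x$ in $T$ therefore maps onto $T/C$, and some $t'\in tC$ fixes $x$.

Let $H$ be the identity component of the centralizer of $t'$. By hypothesis
its centre has Lie algebra $\fz$. The vector $\mu_G(x)$ lies in the Lie
algebra of $H$ and is orthogonal to $\fz$. So the orbit $Hx$ meets $Z_T$, and
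$t'$ fixes this orbit pointwise.
\end{proof}

\begin{corollary}\label{co:primes}
If $0$ is a regular value of $\mu_T$ and $Z_T$ is not empty, then the algebra
$H^*(G/T;\Z[1/m])$ is generated in degree $2$.
\end{corollary}

\begin{proof}
Suppose the simple root $\alpha$ has coefficient $k$ in the highest root of
its simple factor. Choose $t$ on which $\alpha$ takes the value
$e^{2\pi i/k}$ and the other simple roots are trivial. The highest root is
trivial on $t$, so lemma~\ref{le:stab} applies and shows that $k$ divides $m$.

By Borel~\cite{Bor} and Demazure~\cite{Dem}, $H^*(G/T)$ is generated in degree
$2$ once the following primes are inverted for each simple factor: none for
types $A$ and $C$; the prime $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and
$G_2$; the primes $2,3$ for $F_4$, $E_6$ and $E_7$; and the primes $2,3,5$ for
$E_8$. Each of these is a coefficient of the corresponding highest root.
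\end{proof}

When $m=1$ this argument shows that every simple factor has type $A$, and
lemma~\ref{le:stab} with $t$ central shows that the centre of $G$ is
connected. Thus $G/C$ is a product of groups $PU(n)$. For such a group the
universal transgression maps onto $H^3(BPU(n);\Z)=\Z/n$, which is generated by
the Dixmier--Douady class. So for free actions the condition $\beta=0$ says
exactly that each of the induced $PU(n)$-bundles on $X\red G$ lifts to $U(n)$.

\subsection{The proof of theorem A}

We may assume that $Z_T$ is not empty. Let $h$ be the Borel theory of $E$,
with $m$ invertible, so that $h_G(Z_G)=E^*(X\red G)$ and
$h_T(Z_T)=E^*(X\red T)$.

Suppose $\beta=0$. By the Serre spectral sequence, each class in
$H^2(G/T;\Z)$ becomes, after multiplication by a power of $m$, the restriction
to the fibres of the first Chern class of a line bundle on $(Z_G)_{hT}$. By
corollary~\ref{co:primes}, some polynomial over $\Z[1/m]$ in these Chern
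classes has integral $1$ on the fibres. This gives the class $b_0$, and
proposition~\ref{pr:ring} gives the isomorphism.

Conversely, suppose the isomorphism exists for $R=\Z[1/m]$. If $\pi^*b=0$,
then any lift of $b$ vanishes on $Z_G$, and so is annihilated by $d$, by
proposition~\ref{pr:top}. Hence $b=0$. Thus $\pi^*$ is injective, and since
$\pi^*\circ\beta=0$ we have $\beta=0$.\qed

\section{Betti numbers}\label{sec:betti}

Rationally, the Betti numbers of $X\red G$ count the copies of the sign
representation in the cohomology of $X\red T$ (compare~\cite{ES,Bri}). In
characteristic $p$ one must count copies of its projective cover.

\begin{corollary}
In the situation of theorem~A, with $\beta=0$, the group $H^k(X\red G;R)$ is
isomorphic to the image of $\mathcal A=\sum_{w\in W}\sgn(w)\,w$ acting on
$H^{k+2N}(X\red T;R)$. In particular, if $p\nmid m$, then
$\dim H^k(X\red G;\mathbb F_p)$ is the multiplicity of the projective cover of
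$\sgn$ as a direct summand of the $W$-module $H^{k+2N}(X\red T;\mathbb F_p)$.
\end{corollary}

\begin{proof}
Fix a small regular $\lambda\in\ft$. The $\fv$-component of
$\operatorname{Ad}_g\lambda$ defines a $T$-equivariant map $G/T\to\fv$ which
vanishes exactly at the points $wT$, and does so transversely. In
$H_T^*(G/T;\Z)$ the class $d$ is therefore a signed sum of the classes of
these points. The tangent space at $wT$ has Euler class $w(d)=\sgn(w)d$, so
the sign there is $\sgn(w)$. Multiplying by $v(a)$ and pushing forward gives
the Weyl formula
\[
\mathcal Aa=d\cdot\pi^*\pi_*a\qquad\text{for all }a\in H_T^*(Q;R).
\]
Every class on $Z_T$ extends to $Q$, so the image of $\mathcal A$ lies in
$d\cdot H^*(X\red T;R)^W$. By theorem~A this group is a copy of
$H^*(X\red G;R)$, shifted by $2N$.

Conversely, let $b\in H^*(X\red G;R)$. The class $b_0\cdot\pi^*b$ extends to
some $a\in H^*_T(Q;R)$, by lemma~\ref{le:morse}(a) at the level $\lambda$ and
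the isotopy between $\mu_G^{-1}(\lambda)$ and $Z_G$. Then $\pi^*\pi_*a$
restricts to an invariant lift of $b$, and $d$ times this lift is in the image
of $\mathcal A$.

The last statement follows by twisting by $\sgn$. For any finite group, the
rank of $\sum w$ on a finite-dimensional module is the number of summands
isomorphic to the projective cover of the trivial module.
\end{proof}

\section{The obstructed case}\label{sec:obs}

In this section $G=PU(n)$, and all cohomology is integral.

\begin{proof}[Proof of theorem C]
\textit{1. Realizing a bundle as a quotient.}
Let $P\to B$ be a principal $PU(n)$-bundle over a closed symplectic manifold,
and use left multiplication of matrices to form
\[
X=P\times_{PU(n)}\mathbb P(\End\C^n).
\]
The coupling form of a connection, plus a large multiple of the form on $B$,
is a symplectic form on $X$ \cite[chapter 1]{GLS}. The group $G$ acts on the
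fibres by $A\mapsto Ag^{-1}$. This action preserves the moment map of left
multiplication, so it is Hamiltonian on $X$, with the fibrewise moment map.
That map is a multiple of the traceless part of
$A^*A/\operatorname{tr}(A^*A)$.

In each fibre $Z_G$ consists of the classes of unitary matrices, and $Z_T$ of
the classes of matrices whose columns have equal length. Both actions are
free, and
\[
X\red G=B,\qquad X\red T=P\times_{PU(n)}(\cp^{n-1})^n,
\]
with $W$ permuting the factors. The Dixmier--Douady class of $P$ pulls back to
zero on $X\red T$, because there the structure group reduces to the stabilizer
$U(n-1)$ of a point of $\cp^{n-1}$.

\medskip\noindent\textit{2. Two bases.}
Let $B_1$ be a closed symplectic $4$-manifold with fundamental group $\Z/n$
\cite{Gom}. Then $H^1(B_1)=0$ and $H^3(B_1)=\Z/n$. A generator $\gamma$ of
$H^3(B_1)$ is the Bockstein of a class in $H^2(B_1;\Z/n)$. The fibre $BSU(n)$
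of $BPU(n)\to K(\Z/n,2)$ is $3$-connected, so there is a $PU(n)$-bundle $P$ on
$B_1$ with Dixmier--Douady class $\gamma$.

Let $B_0=B_1\times S^1\times S^1$, and let $y,y'\in H^1(B_0)$ be the classes
of the two circles. On the $5$-manifold $B_1\times S^1$ every class of degree
$4$ is the second Chern class of an $SU(2)$-bundle, since the first
obstruction has degree $6$. Hence there is a rank two bundle $V\to B_0$ with
$c_1=0$ and $c_2=\gamma y$. The manifolds $B=\mathbb P(V)$ and
$B'=B_0\times\cp^1$ are symplectic, and
\[
H^*(B)=H^*(B_0)[x]/(x^2+\gamma y),\qquad H^*(B')=H^*(B_0)[x]/(x^2).
\]
Let $X$ and $X'$ be obtained by step~1 from the pullbacks of $P$ to $B$ and
$B'$.

\medskip\noindent\textit{3. The abelian quotients.}
Let $M\to B_0$ be the bundle with fibre $(\cp^{n-1})^n$ associated to $P$.
Then $X\red T$ and $X'\red T$ are the pullbacks to $M$ of the $\cp^1$-bundles
$B$ and $B'$. Since $\gamma$ vanishes on $M$, both have cohomology ring
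$H^*(M)[x]/(x^2)$. In both cases $W$ acts through its action on $M$ and fixes
$x$, the Euler classes of characters come from $M$, and integration takes the
coefficient of $x$ and integrates it over $M$. This proves the first
assertion.

\medskip\noindent\textit{4. The nonabelian quotients.}
For both $B$ and $B'$ we have
\begin{align*}
H^2&=H^2(B_1)\oplus\Z yy'\oplus\Z x,\\
H^4&=H^4(B_1)\oplus H^2(B_1)yy'\oplus H^2(B_1)x\oplus\Z yy'x
\oplus(\Z/n)\gamma y\oplus(\Z/n)\gamma y'.
\end{align*}
The intersection form of $B_1$ is unimodular and of positive rank. So the
subgroup $H^2\cdot H^2$ is generated by the first four summands of $H^4$
together with $x^2$. It follows that $H^4/(H^2\cdot H^2)$ is $\Z/n$ for $B$,
and $(\Z/n)^2$ for $B'$. This proves the second assertion.
\end{proof}

\section{Examples}\label{sec:ex}

In these examples $\pi_1(G)$ is torsion-free, so $\beta=0$. As before, $B_1$
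is a closed symplectic $4$-manifold with finite cyclic fundamental group. We
give it the trivial $G$-action.

\subsection{The Grassmannian, and the square of $d$}

Let $U(k)$ act on $\Hom(\C^k,\C^n)$ as in~\cite[section 7]{Mar}. The quotients
are the Grassmannian $G(k,n)$ and $(\cp^{n-1})^k$, and $m=1$. For every
commutative ring $R$, theorem~A gives
\[
H^*(G(k,n);R)\cong
\frac{\big(R[u_1,\dots,u_k]/(u_1^n,\dots,u_k^n)\big)^{S_k}}
{\ann\big(\prod_{i<j}(u_i-u_j)\big)}.
\]

Now take $k=n\ge2$, and multiply by a manifold $B_1$ with fundamental group
$\Z/n$. Then $X\red G=B_1$ and $X\red T=(\cp^{n-1})^n\times B_1$. Expanding
the Vandermonde determinant gives $d^2=\pm n!\,(u_1\cdots u_n)^{n-1}$. An
invariant integral class $a$ is therefore annihilated by $d^2$ exactly when
$n!\,\varphi(a)=0$. The quotient by $\ann(d^2)$ is torsion-free, whereas
$H^3(X\red G;\Z)=\Z/n$. So over the integers $d$ cannot be replaced by $d^2$.

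\subsection{Finite stabilizers}

Let $G=SU(2)$, and let $B_1$ have fundamental group $\Z/2$. Let $X$ be the
product of $B_1$ with the quadric
\[
\{[A:z]\in\mathbb P(\End\C^2\oplus\C):\det A=z^2\},
\]
on which $G$ acts by $A\mapsto Ag^{-1}$. Then $Z_G=SU(2)\times B_1$, so $G$
acts freely on $Z_G$ and $X\red G=B_1$. On $Z_T$ the two columns of $A$ have
the same nonzero length. The stabilizer in $T$ is $\{\pm1\}$ where $z=0$, and
is trivial elsewhere, so $m=2$.

The positive root is twice a character, so $d$ is divisible by $2$ in
$H^*_T(Z_T;\Z)$. It therefore annihilates the invariant class pulled back from
the generator of $H^3(B_1;\Z)$, although that class is a lift of a nonzero
class on $X\red G$. Thus $m$ has to be inverted in theorem~A, even when $G$
acts freely on $Z_G$ and one uses equivariant cohomology for $X\red T$. The
same example shows that theorem~B does not extend to integral cohomology.

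\subsection{Properness}

With $G$ and $B_1$ as in the last example, let $X=T^*SU(2)\times B_1$. All the
actions are free and $\mu_G$ is proper, but $\mu_T$ is not. We have
$X\red G=B_1$ and $X\red T=T^*S^2\times B_1$, and $d$ is twice a generator of
$H^2(S^2;\Z)$. Again $d$ annihilates $H^3(B_1;\Z)$, and the formula of
theorem~A fails. So the properness of $\mu_T$ cannot be weakened to that of
$\mu_G$.

\end{document}
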